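# The randomized complexity of computing expectations of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many evaluations of the drift, the diffusion coefficient and the payoff are needed to compute $\mathbb Ef(X_1)$ for a $d$-dimensional diffusion. For data of smoothness $r$, the optimal randomized error with $n$ evaluations has order $n^{-r/d-1/2}$, with no ellipticity assumption. This is the same rate as for integration against a known Gaussian. We attain it in total running time, up to an arbitrarily small loss in the exponent, for elliptic equations and for arbitrarily degenerate equations with smooth coefficients.

## 1. Results

Let $W$ be an $m$-dimensional Brownian motion and
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=0\in\mathbb R^d .$$
We want to compute $S=\mathbb Ef(X_1)$ from point values of $b,\sigma,f$.

Fix $M\ge d$. For $r\ge1$ write $r=j+\alpha$ with $j\in\mathbb N_0$ and $0<\alpha\le1$. Let $\mathcal C^r$ consist of the $M$-Lipschitz maps $g$ such that $|g(0)|\le M$, the derivatives of orders $1,\dots,j$ are bounded by $M$, and $D^jg$ is $\alpha$-Hölder with constant $M$. Thus $\mathcal C^1$ is the Lipschitz class, and linear growth is allowed. We consider three classes of inputs.

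- **General**, $\mathcal G_r$: $b,f\in\mathcal C^r$ and $\sigma\in\mathcal C^{\max(r,2)}$.
- **Elliptic**, $\mathcal E_r$ (for $m\ge d$): $b,\sigma,f\in\mathcal C^r$, $|b|,|\sigma|\le M$ and $\sigma\sigma^\top\ge M^{-1}I$.
- **Smooth coefficients**, $\mathcal G_{r,s}$: $f\in\mathcal C^r$ and $b,\sigma\in\mathcal C^s$.

Algorithms may be adaptive and randomized. Error means worst-case root mean square error. Let $e_n$ be the minimal error with at most $n$ evaluations on average, when other computation is free.

**Theorem 1.** For all $d,m\ge1$ and $r>1$,
$$c\,n^{-r/d-1/2}\le e_n(\mathcal G_r)\le C\,n^{-r/d-1/2}.$$
For $r=1$ the same holds with an extra factor $\log(n+1)$ on the right. The lower bound also holds for $\mathcal E_r$ and for every $\mathcal G_{r,s}$.

*Total cost* is the worst-case expected number of operations in the real-number model. It counts evaluations, arithmetic, elementary functions, rounding, comparisons, memory accesses and uniform random numbers, including all preprocessing.

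**Theorem 2.** Let $r\ge1$ and $\gamma>0$. Error $\varepsilon$ can be achieved at total cost

- **(a)** $O(\varepsilon^{-2(d+2)/(d+2r+1)-\gamma})$ on $\mathcal G_r$;
- **(b)** $O(\varepsilon^{-2d/(d+2r)-\gamma})$ on $\mathcal E_r$;
- **(c)** $O(\varepsilon^{-2d/(d+2r)-\gamma})$ on $\mathcal G_{r,s}$, for $s\ge s_0(d,r,\gamma)$.

By Theorem 1, the exponent $2d/(d+2r)$ in (b) and (c) is optimal. For small $\gamma$, all three exponents are below $2$ in every dimension, already for Lipschitz drift and payoff in (a) and (b). They tend to $\gamma$ as $r\to\infty$.

### Previous work

Multilevel Monte Carlo costs $\varepsilon^{-2}$ up to logarithms [3]. The exact sampler of Blanchet, Jin and Liu [4] gives $\varepsilon^{-2}$ for elliptic equations with bounded $C^1$ coefficients. Belomestny, Häfner, Nagapetyan and Urusov [1] go below $\varepsilon^{-2}$ with regression-based control variates. Their exponent tends to $7/4$ as the smoothness tends to infinity, as does that of the sequel [2]. Part (a) improves on $7/4$ as soon as $r>(d+9)/14$.

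Deterministic algorithms were studied by Petras and Ritter [5] and by Müller-Gronbach, Ritter and Yaroslavtseva [6, 7]. They cannot beat $\varepsilon^{-d/r}$. In [7] this cost is nearly attained for nondegenerate equations with $C^s$ coefficients when $r\le(\lfloor s/2\rfloor-1)\,2d/(d+2)$.

The randomized exponent $2d/(d+2r)$ is classical for integration [9]. Kwas [10] obtained it for Feynman–Kac integrals of Brownian motion. Heinrich and Milla [11] determined the randomized complexity of ordinary differential equations. To my knowledge, no matching randomized upper bound was known for diffusions with unknown drift and diffusion coefficient.

### Method

We interpolate the data on a mesh of width $h$, solve the interpolated problem, and sample a residual of size $h^r$ along the true diffusion. The difficulty is that an accurate path, and an accurate solution of the Kolmogorov equation, ordinarily need many time steps. Two steps are new.

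- Lemma 2 reuses the interpolation table to approximate a path within $O(hK^{-1/2})$ with $O(K)$ further evaluations. This matches the length scale of the residual.
- Section 7 solves degenerate Kolmogorov equations in time almost linear in the number of spatial unknowns. It factors the semigroup into averages along one-parameter flows.

Constants $c,C$ depend only on the class and on fixed parameters. We write $\langle x\rangle=1+|x|$, $a=\sigma\sigma^\top$ and $L=\frac12a:D^2+b\cdot\nabla$. The mesh $h$ is a small negative power of $2$.

## 2. Surrogates and the residual

### Interpolation

Let $\phi$ be a Schwartz function with $\sum_{z\in\mathbb Z^d}P(z)\phi(x-z)=P(x)$ for all polynomials $P$ of degree at most $\lceil s\rceil$. There is a compactly supported choice, obtained by blending local Lagrange interpolants with a shift-invariant smooth partition of unity. By Poisson summation there is also a band-limited choice, with $\hat\phi$ equal to $1$ near $0$ and supported in $[-1,1]^d$.

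Put $I_hg=\sum_zg(hz)\phi(\cdot/h-z)$. For $g\in\mathcal C^s$, let $P_x$ be its Taylor polynomial of degree $\lceil s\rceil-1$ at $x$. Since $|g(y)-P_x(y)|\le C|y-x|^s$, we have $|D^k(I_hg-P_x)(x)|\le C_kh^{s-k}$ for every $k$. Hence $\tilde g=I_hg$ satisfies
$$|g-\tilde g|+h|D(g-\tilde g)|\le Ch^s\langle x\rangle^{c_0}\quad\text{a.e.},\tag{1}$$
$$|D^k\tilde g|\le C_kh^{-(k-s)_+}\qquad(k\ge1),\tag{2}$$
with $c_0=0$.

One can obtain (1) and (2), with $c_0=2s+1$, from only $O(h^{-d})$ values of $g$. Use the compactly supported $\phi$. Let $\chi$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set
$$\chi_j=\chi(2^{-j/2}\,\cdot),\quad\chi_{-1}=0,\quad h_j=2^jh,\qquad 
\tilde g=\sum_{j=0}^{j_*}(\chi_j-\chi_{j-1})I_{h_j}g,$$
where $h_{j_*}=1$. This uses $\sum_jC(2^{j/2}/h_j)^d\le Ch^{-d}$ values.

The cutoffs have bounded overlap, and $h_j\le2h\langle x\rangle^2$ on the support of the $j$th one. Where $\chi_{j_*}\ne1$ we have $h|x|^2\ge1$. This gives (1). Leibniz's rule gives (2), because derivatives of the $j$th cutoff are $O(2^{-j/2})$, while $|I_{h_j}g|\le C2^{j/2}$ on its support.

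### The surrogate solution

Let $\tilde b,\tilde\sigma,\tilde f$ satisfy (2) with $s=r$. Denote the corresponding diffusion, generator and semigroup by $\tilde X$, $\tilde L$ and $\tilde P_t$. Then $w(t,\cdot)=\tilde P_t\tilde f$ is a classical solution of $\partial_tw=\tilde Lw$.

**Lemma 1.** For $k\ge1$ and $t\le1$, we have $|D^kw|\le C_kh^{-(k-r)_+}$.

*Proof.* The derivative $D^k\tilde X$ in the initial point solves a linear SDE with bounded coefficients. Its forcing terms have the form
$$D^j(\tilde b,\tilde\sigma)(\tilde X)[D^{k_1}\tilde X,\dots,D^{k_j}\tilde X],\qquad j\ge2,\quad k_i\ge1,\quad\textstyle\sum k_i=k.$$
The function $x\mapsto(x-r+1)_+$ is superadditive on $[0,\infty)$, and $(j-1)+\sum(k_i-1)=k-1$. Therefore
$$(j-r)_++\sum_i(k_i-r)_+\le(k-r)_+ .$$
Induction with the Hölder, Burkholder and Gronwall inequalities gives $\|D^k\tilde X_t\|_p\le C_{k,p}h^{-(k-r)_+}$ for all $p<\infty$. Now apply the chain rule and the same inequality to $\tilde f(\tilde X_t)$. ∎

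Itô's formula for $w(1-t,X_t)$ gives an identity used for variance reduction by Heath and Platen [12]:
$$S=w(1,0)+\mathbb E(f-\tilde f)(X_1)+\int_0^1\mathbb EG(t,X_t)\,dt,\qquad G(t,\cdot)=(L-\tilde L)w(1-t,\cdot).\tag{3}$$

Suppose the input is in $\mathcal G_r$, and each function is approximated according to its own smoothness. Note that $\max(r,2)-(2-r)_+=r$. By (1) and Lemma 1,
$$|G|+h|D_xG|\le Ch^r\langle x\rangle^{C}.$$
The same bound holds for $f-\tilde f$.

For a process $Y$, put $\Psi(Y)=(f-\tilde f)(Y_1)+G(\theta,Y_\theta)$, where $\theta$ is independent and uniform on $[0,1]$. Computing $\Psi(Y)$ takes one evaluation each of $b,\sigma,f$. We have $S=w(1,0)+\mathbb E\Psi(X)$. If each moment of $Y_t$ is bounded uniformly in $t$, then
$$\|\Psi(Y)\|_2\le Ch^r,\qquad\|\Psi(Y)-\Psi(X)\|_2\le Ch^{r-1}\sup_t\|Y_t-X_t\|_4 .\tag{4}$$

## 3. Proof of Theorem 1

**Lemma 2.** Let the input be in $\mathcal G_r$, with the surrogates given. For each $K\in\mathbb N$ there is a process $Y^K$, determined by $W$, independent uniform variables and $O(K)$ further evaluations, such that for all $2\le p<\infty$
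$$\sup_t\|Y^K_t-X_t\|_p\le C_p\,\eta(K),\qquad\eta(K)=\min\{h^rK^{-1/2}+h^2,\ K^{-1}\}.$$

*Proof.* Let $\tau=1/K$ and $t_j=j\tau$. Let $\theta_j$ be independent and uniform on $[t_j,t_{j+1})$, and add $\theta_j$ to the filtration at time $t_{j+1}$. We use two schemes of the following form. On $[t_j,t_{j+1})$,
$$dY_t=\beta_t\,dt+\Sigma_t\,dW_t .$$
At $t_{j+1}$ the process jumps by $\tau\Delta_{\theta_j}$, where $\Delta_t=b(Y_t)-\beta_t$.

In both schemes the $L^p$ norms of $\beta_t,\Sigma_t,\Delta_t$ are at most $C(1+\sup_{u\le t}\|Y_u\|_p)$. By Gronwall's inequality, each moment of $Y_t$ is bounded uniformly in $t$, $K$ and $h$.

For $t_i\le t<t_{i+1}$, the defect $Y_t-\int_0^tb(Y)\,du-\int_0^t\sigma(Y)\,dW$ equals
$$\sum_{j<i}\Big(\tau\Delta_{\theta_j}-\int_{t_j}^{t_{j+1}}\Delta_u\,du\Big)-\int_{t_i}^t\Delta_u\,du+\int_0^t(\Sigma_u-\sigma(Y_u))\,dW_u .$$
The summands are martingale differences, because the path before $t_{j+1}$ is independent of $\theta_j$. The Burkholder and Gronwall inequalities give
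$$\sup_t\|Y_t-X_t\|_p\le C\Big(\sqrt\tau\,\sup_t\|\Delta_t\|_p+\sup_t\|\Sigma_t-\sigma(Y_t)\|_p\Big).\tag{5}$$

*Scheme A.* Take $\beta_t=\tilde b(Y_t)$ and $\Sigma_t=\tilde\sigma(Y_t)$. Only the jumps need new evaluations. By (1), the right side of (5) is $O(h^r\sqrt\tau+h^2)$.

*Scheme B* is a derivative-free form of the randomized Milstein scheme of Kruse and Wu [13]. Put $y=Y_{t_j}$, and let $\sigma'_\tau(y)$ be the forward-difference Jacobian of $\sigma$ with step $\sqrt\tau$. Take
$$\beta_t=b(y),\qquad\Sigma_t=\sigma(y)+\sigma'_\tau(y)\big[\sigma(y)(W_t-W_{t_j})\big].$$
Since $D\sigma$ is Lipschitz, $|\sigma'_\tau-D\sigma|\le C\sqrt\tau$. In every $L^p$ we have $Y_t-y=O(\sqrt\tau)$ and $Y_t-y-\sigma(y)(W_t-W_{t_j})=O(\tau)$. Hence $\|\Delta_t\|_p\le C\sqrt\tau$ and $\|\Sigma_t-\sigma(Y_t)\|_p\le C\tau$. So the right side of (5) is $O(\tau)$.

Use whichever scheme has the smaller bound. ∎

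**Upper bound.** Let $n=h^{-d}$ and build the surrogates from $O(n)$ values. The function $w$ then requires no further evaluations.

We use multilevel sampling [3]. For $K=1,2,4,\dots,n$, put
$$Z_1=\Psi(Y^1),\qquad Z_K=\Psi(Y^K)-\Psi(Y^{K/2}),$$
with the same $W$ and $\theta$ in both terms. Suppose $\|Z_K\|_2\le Cv_K$, and let $\Theta=\sum_Kv_K\sqrt K$. Average $\lceil nv_K/(\Theta\sqrt K)\rceil$ independent copies of each $Z_K$, and add these averages to $w(1,0)$. This uses $O(n)$ evaluations, and the variance is at most $C\Theta^2/n$. The error is therefore at most
$$C\Theta n^{-1/2}+|\mathbb E\Psi(Y^n)-\mathbb E\Psi(X)|.\tag{6}$$

By (4) we may take $v_1=h^r$ and $v_K=h^{r-1}\eta(K)$ for $K\ge2$. Splitting the dyadic sum at $K=h^{-2}$ gives
$$\sum_K\eta(K)\sqrt K\le C\big(h^r\log(1/h)+h\big).$$
Thus $\Theta\le Ch^r(1+h^{r-1}\log(1/h))$. Also $\eta(K)\le2hK^{-1/2}$ for every $K$, so the bias in (6) is $O(h^rn^{-1/2})$. Since $h=n^{-1/d}$, the upper bounds follow.

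**Lower bound.** Fix the equation $dX^1=dW^1$, $dX^{i+1}=X^i\,dt$. For $\mathcal E_r$, take Brownian motion instead. In both cases $X_1$ is a nondegenerate Gaussian, and $S$ is linear in $f$.

We use Bakhvalov's bound in the form of [8, Proposition 2]. Suppose that $f_1,\dots,f_k$ have disjoint supports, all sums $\sum\pm f_i$ are admissible, and $S(f_i)\ge\beta$ for each $i$. Then $e_n\ge2\beta\sqrt{(k-4n)/128}$ for $n\le k/4$.

Divide $[0,1]^d$ into $k$ equal cubes, with $8n\le k\le Cn$. In each cube place a rescaled copy of a fixed nonnegative smooth bump, with height $ck^{-r/d}$. All signed sums lie in $\mathcal C^r$, and we may take $\beta=c'k^{-r/d-1}$. This gives $e_n\ge cn^{-r/d-1/2}$. ∎

## 4. Tools for total cost

Fix a small $\delta>0$, and let $H\asymp h^\delta$ be a power of $2$. Call an error *negligible* if it can be made $O(H^N)$, for any prescribed $N$, by choosing fixed parameters such as Taylor degrees. These parameters affect only constant factors in the cost. The exponent in $H^{-O(1)}$ will depend only on $d$. Theorem 2 follows at the end by taking $\delta$ small.

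We clip every output to a fixed interval containing all possible values of $S$. A negligible change in total variation of the random inputs then has a negligible effect on the error.

### Reduction to a torus

Let $\zeta$ be smooth and $4$-periodic, with $\zeta(x)=x$ on $[-1,1]$. Compose $b,\sigma,f$ with $x\mapsto(H^{-1}\zeta(Hx_i))_{i\le d}$. This preserves each class after enlarging $M$. The diffusion is unchanged until it leaves $[-1/H,1/H]^d$. All moments of $\sup_t|X_t|$ are bounded for both equations, so $S$ changes negligibly.

From now on the data have period $4/H$ and size $O(1/H)$. We use $I_h$ with the band-limited $\phi$. The surrogates are trigonometric polynomials, computed by FFT at cost $h^{-d}H^{-O(1)}$.

Let $\Omega=1/(hH)$. Let $\mathcal V$ be the space of trigonometric polynomials on this torus with frequencies in $[-\Omega,\Omega]^d$, and let $\Pi$ be the orthogonal projection onto it. Write $\|\cdot\|$ for the $L^2$ norm on the torus. We use three facts.

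1. For $v\in\mathcal V$, Bernstein's and the Cauchy–Schwarz inequalities give $\|D^kv\|_\infty\le C_k\Omega^k\|v\|_\infty\le C_k'\Omega^{k+d/2}\|v\|$.
2. A fixed number of derivatives of $v\in\mathcal V$ can be tabulated on the grid of mesh $H/\Omega$ at cost $h^{-d}H^{-O(1)}$. Taylor's formula then gives $v,Dv,D^2v$ at any point in $O(1)$ operations, with negligible error relative to $\|v\|$.
3. By Lemma 1, the Sobolev norm of order $j$ of $(1-\Pi)w(t)$ is at most $C_k\Omega^jH^{k-d/2}$ for every $k>j$. It is therefore negligible.

The operator $A=\Pi\tilde L|_{\mathcal V}$ and its adjoint can be applied by FFT at cost $h^{-d}H^{-O(1)}$. Also $\|A\|\le Ch^{-2}H^{-4}$.

**Lemma 3.** The $L^2$ operator norms of $\tilde P_t$ and $e^{tA}$ are at most $e^{Ct}$. Moreover, $e^{tA}\tilde f-w(t)$ is negligible in $C^2$, uniformly for $t\le1$.

*Proof.* For real smooth $v$, summing over the columns $V$ of $\tilde\sigma$,
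$$2\int v\tilde Lv=-\int(\operatorname{div}\tilde b)v^2+\sum_V\Big(\frac12\int VV^\top:D^2(v^2)-\int(V\cdot\nabla v)^2\Big).$$
Integration by parts gives
$$\int VV^\top:D^2(v^2)=\int\big(\operatorname{tr}((DV)^2)-(\operatorname{div}V)^2\big)v^2-4\int(\operatorname{div}V)\,v\,V\cdot\nabla v .$$
First derivatives of $\tilde b$ and $\tilde\sigma$ are bounded. Young's inequality therefore yields $\operatorname{Re}\langle\tilde Lv,v\rangle\le C\|v\|^2$, for complex $v$ as well. This proves both norm bounds.

The difference $u=\Pi w-e^{tA}\tilde f$ satisfies $u(0)=0$ and $u'=Au+\Pi\tilde L(1-\Pi)w$. Duhamel's formula and facts 1 and 3 finish the proof. ∎

**Lemma 4.** Let $b,\sigma,f\in\mathcal C^r$. After $h^{-d-2}H^{-O(1)}$ operations, $w,Dw,D^2w$ can be evaluated at any $(t,x)$ in $O(1)$ operations with negligible error.

*Proof.* Take time steps of length $\kappa=h^2H^5$, so that $\|\kappa A\|\le CH$. A Taylor polynomial of fixed high degree approximates $e^{tA}$, $0\le t\le\kappa$, with negligible error. By Lemma 3 the error accumulated over $1/\kappa$ steps is negligible. At each step, tabulate the Taylor coefficients as in fact 2. ∎

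Gronwall's inequality gives $|S-w(1,0)|\le Ch^r$. Taking $\delta$ small, we obtain a crude deterministic bound, valid in every dimension:
$$\text{for }b,\sigma,f\in\mathcal C^r,\text{ error }\varepsilon\text{ costs }O(\varepsilon^{-(d+3)/r}).\tag{7}$$

### Iterated integrals

Give the letters $e_1,\dots,e_m$ degree $1$ and $e_0$ degree $2$. Work in their tensor algebra, truncated above degree $k\ge2$. The iterated Stratonovich integrals of $(t,W_t)$ form the solution of the linear equation
$$d\mathbf W_t=\mathbf W_t\Big(e_0\,dt+\sum_ie_i\circ dW^i_t\Big),\qquad\mathbf W_0=1.$$
It takes values in the nilpotent group whose Lie algebra is generated by the letters.

Let $E_1,\dots,E_\nu$ be a homogeneous basis, ordered by degree, of the Lie ideal generated by $e_1,\dots,e_m$. Each group element is uniquely of the form
$$e^{\omega_1E_1}\cdots e^{\omega_\nu E_\nu}e^{te_0},\tag{8}$$
and these Malcev coordinates $(\omega,t)$ are polynomial functions of the element. The last coordinate of $\mathbf W_t$ is $t$.

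**Lemma 5.** The vector $\omega(\mathbf W_1)$ has a Schwartz density $q$. There is $c_1=c_1(k,m)\ge\nu$ with the following property. For every $N$ and all large $R$, one can compute in $C_NR^{c_1}$ operations a sum $q_R(\omega)=\sum_\xi c_\xi e^{i\xi\cdot\omega}$, with $O(R^{c_1})$ terms and bounded coefficients, such that
$$\|q-q_R1_{[-R,R]^\nu}\|_{L^1}\le C_NR^{-N}.$$
One can also draw a sample in $[-R,R]^\nu$, within $C_NR^{-N}$ of $q$ in total variation, at expected cost $C_NR^{c_1}$.

*Proof.* For the first claim we follow the argument for heat kernels in [19]. The measure $\int_0^\infty\operatorname{Law}(\mathbf W_t)\,dt$ is locally finite. Away from the identity it is annihilated by the adjoint of the left-invariant operator $e_0+\frac12\sum e_i^2$. These vector fields generate the Lie algebra. By Hörmander's theorem [18], the measure has a density $p(\omega,t)$ that is smooth away from the identity.

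This density vanishes for $t<0$. Hence it vanishes to infinite order on $\{t=0,\ |\omega|=1\}$. Let $\delta_\lambda$ multiply $\omega_j$ by $\lambda^{\deg E_j}$. Brownian scaling gives
$$q(\omega)=p(\omega,1)=\lambda^{\sum_j\deg E_j}\,p(\delta_\lambda\omega,\lambda^2).$$
For $|\omega|>1$ choose $\lambda$ with $|\delta_\lambda\omega|=1$. Then $\lambda\le|\omega|^{-1/k}$, so $q$ and all its derivatives decay faster than any power.

By Poisson summation, it suffices to take $c_\xi=(2R)^{-\nu}\mathbb Ee^{-i\xi\cdot\omega}$ for $\xi\in(\pi/R)\mathbb Z^\nu$ with $|\xi|\le R$, and to compute each expectation within $O(R^{-N'})$, where $N'=N+2\nu$.

Multiply the integrand by $\chi(\mathbf W_1/R)$. This changes the expectation by $O(R^{-N'})$. As a function of $\mathbf W_1$, the new integrand has derivatives up to order $s$ bounded by $C_sR^{c_2s}$, with $c_2=c_2(k,m)$. Normalize it and apply (7) to the linear equation for $\mathbf W$, of dimension $d'$ say, with integer smoothness $s\ge N'$. The cost is
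$$O\big(R^{(N'+c_2s)(d'+3)/s}\big)=O\big(R^{(1+c_2)(d'+3)}\big).$$
This exponent does not depend on $N$. Finally, sample from $(\operatorname{Re}q_R)_+$ by rejection from the uniform law on the cube. ∎

We always take $R=H^{-1/c_1}$. The costs in Lemma 5 are then $O(1/H)$, and its errors are negligible.

## 5. Proof of Theorem 2(a)

Use the estimator of Section 3 with $n=h^{-d-2}$ and Scheme B only. Evaluate $w$ and its derivatives by Lemma 4.

A sample of $Z_K$ needs the Brownian increments and double integrals on $O(K)$ intervals, namely those cut out by the grid times and all the uniform times involved. Given these times, they are independent rescaled copies of $\mathbf W_1$ with $k=2$, and they concatenate by multiplication in the tensor algebra. Lemma 5 supplies them with negligible total variation error. The total cost is $h^{-d-2}H^{-O(1)}$.

By (4) we may take $v_K=\min(h^r,h^{r-1}/K)$. This gives $\Theta\le Ch^{r-1/2}$. The bias is $O(h^{r-1}/n)$. By (6), the error is $O(h^{r+(d+1)/2})$. Choose $h\asymp\varepsilon^{2/(d+2r+1)}$. ∎

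## 6. Proof of Theorem 2(b)

We obtain error $O(h^{r+d/2})$ at cost $h^{-d}H^{-O(1)}$. For small $h$, the surrogate coefficients are bounded, Lipschitz and elliptic, uniformly in $h$.

**Computing $w$.** We use contour integration, as in [15]. Let $B=\lambda-A$. For $v\in\mathcal V$,
$$\langle Bv,v\rangle=\frac12\int\tilde a\nabla v\cdot\nabla\bar v+\int\Big(\frac12\operatorname{div}\tilde a-\tilde b\Big)\cdot\nabla v\ \bar v+\lambda\|v\|^2 .$$
For a large constant $\lambda$, the modulus of the middle term is at most half the sum of the other two. Hence $|\arg\langle Bv,v\rangle|\le\pi/4$ and $|\langle Bv,v\rangle|\ge c(\|\nabla v\|^2+\|v\|^2)$.

Choose $\rho=C\Omega^2\ge2\|B\|$, and let $\Gamma$ be the boundary of $\{|z|\le\rho,\ |\arg z|\ge2\pi/3\}$. It encloses the spectrum of $-B$, so
$$e^{tA}\tilde f=\frac{e^{\lambda t}}{2\pi i}\oint_\Gamma e^{tz}(z+B)^{-1}\tilde f\,dz .\tag{9}$$

Put $\|v\|_z^2=\|\nabla v\|^2+(1+|z|)\|v\|^2$. For $z\in\Gamma$,
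$$|\langle(z+B)v,v\rangle|\ge c\|v\|_z^2,\qquad|\langle(z+B)v,v'\rangle|\le C\|v\|_z\|v'\|_z .$$
On the two rays, the first bound holds because the angle between $z$ and $\langle Bv,v\rangle$ is at most $11\pi/12$. On the arc it follows from the choice of $\rho$.

Consequently $\|(z+B)^{-1}\|\le C/(1+|z|)$. Moreover, with the Fourier multiplier $\Lambda=(1+|z|-\Delta)^{-1/2}$, the operator $\Lambda(z+B)\Lambda$ has singular values in $[c,C]$. Richardson iteration on its normal equations converges geometrically. So a resolvent can be applied with negligible error using $O(\log(1/h))$ FFTs.

Cut $\Gamma$ into $O(H^{-1}\log(1/h))$ pieces, the $j$th having length at most $H(1+|z_j|)$ and containing $z_j$. On that piece,
$$(z+B)^{-1}=\sum_{l\ge0}(z_j-z)^l(z_j+B)^{-l-1}$$
converges with ratio $O(H)$. Truncate it at a fixed high order and insert it in (9).

Up to negligible error, this writes $e^{tA}\tilde f$, for all $t\le1$ at once, as a combination of $H^{-O(1)}$ fixed vectors. The coefficients are integrals of $e^{tz}$ times polynomials, which are elementary functions of $t$. Tabulate the vectors as in fact 2. By Lemma 3, after $h^{-d}H^{-O(1)}$ operations we can evaluate $w,Dw,D^2w$ anywhere at cost $H^{-O(1)}$, with negligible error.

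**Sampling the residual.** We use the classical parametrix theory for bounded, Lipschitz, uniformly elliptic coefficients [17, Ch. IV, §§11–13]. Let $Z_t(x,y)$ be the density of $N(0,ta(y))$ at $y-x$, and let $Q_t=(L_x-\partial_t)Z_t$. Both are explicit in the values of $b$ and $\sigma$ at $x$ and $y$. The transition density is
$$p_t(0,y)=\sum_{j\ge0}\int_{s_0+\dots+s_j=t}\int Z_{s_0}(0,y_1)Q_{s_1}(y_1,y_2)\cdots Q_{s_j}(y_j,y)\,dy_1\cdots dy_j\,ds,$$
where the $j=0$ term is $Z_t(0,y)$. If $\varphi_t$ is the density of $N(0,C'tI)$ at $y-x$, for a suitable $C'$, then
$$Z_t\le C\varphi_t,\qquad|Q_t|\le Ct^{-1/2}\varphi_t,\qquad|D_x^2p_t|\le Ct^{-1}\varphi_t .$$

We randomize this series as in [14, 4]. Draw $j$ with probability $2^{-j-1}$. Draw $(s_0,\dots,s_j)/t$ from the Dirichlet law with parameters $(1,\frac12,\dots,\frac12)$. Then draw a Gaussian walk from $0$ with step covariances $C's_iI$, ending at $Y$.

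Let $\Xi$ be the integrand divided by the sampling density. Then $\mathbb E[\Xi g(Y)]=\mathbb Eg(X_t)$ for bounded $g$, the expected cost is $O(1)$, and
$$|\Xi|\le\sup_j\frac{(2C)^{j+1}\pi^{j/2}}{\Gamma(1+j/2)}<\infty .$$

The bound on $D_x^2p_t$ also holds for the surrogate density $\tilde p_t$. Therefore
$$|D^2w(t,x)|=\Big|\int D_x^2\tilde p_t(x,y)\big(\tilde f(y)-\tilde f(x)\big)dy\Big|\le Ct^{-1/2}.$$
It follows that $|G(t,x)|\le Ch^r(1-t)^{-1/2}$. Sample the time in (3) with density $\frac12(1-t)^{-1/2}$. This gives an unbiased estimator of $S-w(1,0)$ that is bounded by $Ch^r$. Averaging $h^{-d}$ copies gives error $O(h^{r+d/2})$. ∎

## 7. Proof of Theorem 2(c)

Again we obtain error $O(h^{r+d/2})$ at cost $h^{-d}H^{-O(1)}$. Let $s\ge(r+d/2)/\delta$, and take
$$\tilde f=I_hf,\qquad\tilde b=I_Hb,\qquad\tilde\sigma=I_H\sigma .$$
These satisfy (2) with mesh $h$ and smoothness $r$, so Lemmas 1 and 3 apply. The coefficients are now trigonometric polynomials with only $H^{-O(1)}$ terms. Since $H^s=O(h^{r+d/2})$, Gronwall's inequality gives
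$$S=w(1,0)+\mathbb E(f-\tilde f)(\tilde X_1)+O(h^{r+d/2}).\tag{10}$$

**Step 1: one time step as a product of flows.** We use a product expansion of the kind introduced by Sussmann [16]. Let $V_1,\dots,V_m$ be the columns of $\tilde\sigma$, let $V_0$ be the Stratonovich drift, and put $\tau=H^8$.

In the variable $y=x/H$, all these fields are $O(H^{-2})$ together with all their derivatives. Thus $\sqrt\tau V_i=O(H^2)$ and $\tau V_0=O(H^4)$ in the same sense. Let $F_j$ be the vector field obtained from $E_j$ by substituting $\sqrt\tau V_i$ for $e_i$ and $\tau V_0$ for $e_0$. Then $F_j=O(H^{2\deg E_j})$, again with all derivatives in $y$.

Define
$$T_j(t)v=v\circ\exp(tF_j),\qquad T_0v=v\circ\exp(\tau V_0),$$
and define the map $\Phi_\omega$ by
$$v\circ\Phi_\omega=T_1(\omega_1)\cdots T_\nu(\omega_\nu)T_0v .$$

Let $\omega$ be the coordinates (8) of the Brownian path on $[0,\tau]$, rescaled to unit time. Then
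$$\sup_x\|\tilde X^x_\tau-\Phi_\omega(x)\|_2\le C_kH^{2k}.\tag{11}$$
To see this, apply the Stratonovich–Taylor expansion [20, Ch. 5] to $\tilde X_\tau^x$, and Taylor's formula successively to each flow in $\Phi_\omega$. By (8), the two expansions agree through degree $k$. Each remainder contains fields of total degree greater than $k$, multiplied by a polynomial in $\omega$ or integrated against the rescaled path. So both remainders are $O(H^{2k})$ in $L^2$. Choosing $k$ large makes (11) negligible.

For $|t|\le2R$, the field $tF_j$ is $O(H)$ with all derivatives in $y$. Its flow can therefore be evaluated by a Taylor polynomial, with negligible error, at cost $H^{-O(1)}$. The same holds for $\tau V_0$.

**Step 2: the expectation in (10).** Compose $1/\tau$ independent maps $\Phi_\omega$, drawing $\omega$ by Lemma 5. This costs $H^{-O(1)}$. The operators $\tilde P_t$ increase Lipschitz constants by at most a constant factor. So (11) and a telescoping sum show that the bias for $f-\tilde f$ is negligible. Since $|f-\tilde f|\le Ch^r$, averaging $h^{-d}$ samples gives error $O(h^{r+d/2})$.

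**Step 3: applying the semigroup in almost linear time.** Let $v\in\mathcal V$ with $\|v\|\le1$. We compute $\Pi\tilde P_\tau v$ with negligible error at cost $h^{-d}H^{-O(1)}$.

By (11), fact 1 and Lemma 5, up to a negligible uniform error,
$$\tilde P_\tau v=\sum_\xi c_\xi\,\mathcal M_1(\xi_1)\cdots\mathcal M_\nu(\xi_\nu)\,T_0v,\qquad\mathcal M_j(\xi)=\int_{-R}^Re^{i\xi t}T_j(t)\,dt .\tag{12}$$
There are $O(1/H)$ terms. Replace each integral by its Riemann sum with $H^{-J}$ nodes and spacing $\kappa=2RH^J$. For a large fixed integer $J$, the error is negligible.

The Riemann sum is too long to compute term by term. However, $U(t)=e^{i\xi t}T_j(t)$ is a one-parameter group. Writing the summation index in base $1/H$ gives the exact factorization
$$\kappa\sum_{n=0}^{H^{-J}-1}U(-R+n\kappa)=2R\,U(-R)\prod_{l=0}^{J-1}\Big(H\sum_{n=0}^{1/H-1}U(n\kappa H^{-l})\Big).\tag{13}$$
Thus each term of (12) becomes a scalar of size $O(1/H)$ times a product of a bounded number of operators. Each operator averages at most $1/H$ compositions with flows, with weights of modulus one.

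In the variable $x$, the derivatives of order $l\ge1$ of these flows are $O(H^{1-l})$. By the chain rule and fact 1, every exact intermediate function $u$ in the product satisfies
$$\|D^lu\|_\infty\le C_l\Omega^l\|v\|_\infty\qquad\text{for all }l.\tag{14}$$

Store the intermediate functions on the grid of mesh $H/\Omega$, and evaluate them off the grid by local Lagrange interpolation of fixed high degree. By (14), each interpolation error is negligible. Each operator amplifies earlier errors by at most a constant, and there are boundedly many operators. Each costs $h^{-d}H^{-O(1)}$.

A final FFT gives the projection onto $\mathcal V$. Its aliasing error is negligible, again by (14).

**Step 4: iteration.** Apply Step 3 to $\tilde f$ a total of $1/\tau=H^{-8}$ times. By fact 3 and Lemma 3, $\Pi w(t+\tau)-\Pi\tilde P_\tau\Pi w(t)$ is negligible, and $\|\Pi\tilde P_\tau\|\le e^{C\tau}$. The accumulated error is therefore negligible. By facts 1 and 3 we obtain $w(1,0)$ with negligible error at cost $h^{-d}H^{-O(1)}$. Together with Step 2 and (10), this proves (c). ∎

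## 8. Remarks

Omitting the sampling in (b) and (c) gives deterministic algorithms of total cost $O(\varepsilon^{-d/r-\gamma})$. This exponent is optimal among deterministic algorithms.

The constants depend on $d$, $m$, $r$, $M$ and $\gamma$ and may be very large. The results concern asymptotic complexity.

Three questions remain open here:

- whether the logarithm at $r=1$ in Theorem 1 is necessary;
- whether Theorem 1 holds for degenerate $\sigma\in\mathcal C^r$ with $r<2$;
- whether the optimal exponent can be reached in total cost on all of $\mathcal G_r$.
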